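\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ca}{\mathcal A}
\newcommand{\cn}{\mathcal N}
\newcommand{\cq}{\mathcal Q}
\newcommand{\bx}{\mathbf X}
\newcommand{\by}{\mathbf Y}
\newcommand{\bu}{\mathbf U}
\newcommand{\bv}{\mathbf V}
\newcommand{\XX}{\mathbb X}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\hot}{\hat{\otimes}}
\newcommand{\bl}[1]{\|#1\|_{\mathrm{BL}}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
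\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}


\begin{document}

\title[Non-commutative rough differential equations]{On a direct approach to non-commutative rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Deya and Schott on the equation $dY=\sum_i f_i(Y)\,dX\,g_i(Y)$, driven by an operator-valued H\"older path with a product L\'evy area. Existence, uniqueness and the polynomial bound all follow from one induction on a discrete scheme, carried out in the norm of bounded Lipschitz maps. The same estimate then gives their approximation theorem.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Lyons \cite{lyons}, it has been known that a differential equation driven by a $\ga$-H\"older path, $\ga>\frac13$, can be solved once the path is supplemented with its L\'evy area. When the path takes values in an operator algebra, as in the free stochastic calculus of Biane and Speicher \cite{BS}, the basic equation is
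\begin{equation}\label{eq}
Y_0=A\quad,\quad dY_t=\sum_{i=1}^m f_i(Y_t)\,dX_t\,g_i(Y_t).
\end{equation}
Lyons' theorem does not cover it. Indeed, the free Brownian motion has no L\'evy area in the projective tensor product \cite{victoir}. It has one in the spatial tensor product \cite{CD}, but multiplication is not continuous there \cite[Section 3.4]{DS}.

\smallskip

Deya and Schott \cite{DS} resolved this by introducing the \emph{product L\'evy area}, an operator which acts on tensors built from the past of $X$. Their main theorem \cite[Theorem 4.15]{DS} states that, given such an area, (\ref{eq}) has a unique global solution, bounded by a polynomial in the size of the driver. The proof adapts Gubinelli's method \cite{gubi}. It constructs an integral of controlled biprocesses by means of the sewing map, estimates compositions and their differences in controlled norms, finds a local fixed point and patches the local solutions. The same framework is used in \cite{DS2} and, in finite dimension, in \cite{GL}. Regularity structures offer another route, for $q$-Brownian noise and analytic coefficients \cite{CHP}.

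\smallskip

This note has two purposes:

\smallskip

\noindent
\textbf{1)} To prove that theorem from Taylor's formula and a single induction, with no sewing lemma, no integration theory and no fixed-point argument.

\smallskip

\noindent
\textbf{2)} To deduce the approximation theorem \cite[Theorem 4.17]{DS} from the same estimate.

\

The closest earlier work concerns classical rough equations. The second-order scheme that we use, the induction on the number of its steps and the telescoping argument for convergence and uniqueness are due to Davie \cite{davie}. Working with the maps of the scheme on a Banach space, and bisecting uniform partitions, is as in Bailleul \cite{bailleul}. Abstract versions of the method can be found in \cite{BL} and, for state spaces that vary with time, in \cite{CM}.

\smallskip

The method needs two estimates: a bound on the remainder of the scheme, and a Lipschitz bound with respect to the starting point, both uniform in the mesh. In \cite{davie,bailleul,BL}, the second requires an argument of its own. Davie differentiates the scheme and applies the first estimate to an enlarged system, which in our setting would no longer have the form (\ref{eq}). Bailleul runs a second induction on the differentials, after checking an approximate flow property for them. Brault and Lejay use four-point estimates.

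\smallskip

Our simplification is to remove this second argument. We keep Taylor's formula as an identity, so that the error produced at each stage of the induction is a sum of products. The norm $\sup+\Lip$ is submultiplicative, just as the supremum norm is. Hence the proof of the first estimate can be carried out in this norm, and it then contains the second one (Proposition \ref{prop:main}). Writing differences as products, so that a bound implies convergence, is an idea which goes back to Lyons' treatment of Picard iterates \cite{lyons}.

\

The note is arranged as follows. Section \ref{sec:prelim} fixes the algebraic setting and proves the one fact of functional calculus that we need. In Section \ref{sec:equation}, we recall the meaning of (\ref{eq}) and state the theorem (Theorem \ref{thm:main}). Section \ref{sec:proof} contains its proof, and Section \ref{sec:approx} the application to piecewise linear approximations. From \cite{DS} we take the definitions and statements, but none of its results is used in our proofs.

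\section{The non-commutative setting}\label{sec:prelim}

\subsection{Filtrations and tensor products}
Let $\ca$ be a unital $C^\ast$-algebra, for instance a non-commutative probability space (the trace will play no role), and let $\ca_\ast$ be the real Banach space of its self-adjoint elements. We fix $T>0$ and a \emph{filtration}, that is, an increasing family $(\ca_t)_{t\in[0,T]}$ of $C^\ast$-subalgebras containing the unit. We set $E_t:=\ca_t\cap\ca_\ast$. In \cite{DS}, the filtration is the one generated by the driving path; both its norm closure and its weak closure are allowed here.

\smallskip

The symbol $\hot$ denotes the projective tensor product. For $s\le t$, the canonical contractions $\ca_s^{\hot k}\to\ca_t^{\hot k}\to\ca^{\hot k}$ are left implicit. The operations
$$(U_1\otimes U_2)\cdot(V_1\otimes V_2):=U_1V_1\otimes V_2U_2,$$
$$(U_1\otimes U_2)^\ast:=U_2^\ast\otimes U_1^\ast\quad,\quad (U_1\otimes U_2)\sharp x:=U_1xU_2$$
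extend contractively to $\ca^{\hot2}$. One checks on elementary tensors that
$$(\bu\cdot\bv)\sharp x=\bu\sharp(\bv\sharp x)\quad,\quad(\bu\cdot\bv)^\ast=\bu^\ast\cdot\bv^\ast\quad,\quad(\bu\sharp x)^\ast=\bu^\ast\sharp x^\ast.$$

\subsection{Functional calculus}
Let $\mathbf F_3$ be the class of functions $f(x)=\int_\R e^{\imath\xi x}\mu_f(d\xi)$, where $\mu_f$ is a complex measure such that $\|f\|_3:=\sum_{k=0}^3\int|\xi|^k\,|\mu_f|(d\xi)<\infty$. We write $f^\ast$ for the complex conjugate of $f$. As in \cite{BS,DS}, we set for $y\in\ca_\ast$
$$e_\xi(y):=e^{\imath\xi y}\quad,\quad\partial e_\xi(y):=\imath\xi\int_0^1e_{\al\xi}(y)\otimes e_{(1-\al)\xi}(y)\,d\al,$$
$$f(y):=\int_\R e_\xi(y)\,\mu_f(d\xi)\quad,\quad\partial f(y):=\int_\R\partial e_\xi(y)\,\mu_f(d\xi).$$
The following lemma is standard. The letter $d$ stands for the Fr\'echet derivative.

\begin{lemma}\label{lem:calc}
Let $f\in\mathbf F_3$. Then $f:\ca_\ast\to\ca$ is of class $C^3$ and $\partial f:\ca_\ast\to\ca^{\hot2}$ is of class $C^2$. These maps and their derivatives up to those orders are bounded by $\|f\|_3$. Moreover, $df(y)[v]=\partial f(y)\sharp v$ and $\partial f(y)^\ast=\partial f^\ast(y)$.
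\end{lemma}

\begin{proof}
The map $e_\xi$ is smooth and takes unitary values. Duhamel's formula
$$e_\xi(y+v)-e_\xi(y)=\imath\xi\int_0^1e_{\al\xi}(y+v)\,v\,e_{(1-\al)\xi}(y)\,d\al$$
shows that $de_\xi(y)[v]=\partial e_\xi(y)\sharp v$. If $\|d^je_\xi\|\le|\xi|^j$ for all $\xi$ and all $j\le k$, then by the Leibniz rule
$$\|d^{k+1}e_\xi\|\le\|d^k\partial e_\xi\|\le|\xi|\int_0^1\sum_{j=0}^k\binom kj|\al\xi|^j\,|(1-\al)\xi|^{k-j}\,d\al=|\xi|^{k+1}.$$
So these bounds hold for every $k$, and dominated convergence allows us to differentiate under the integrals against $\mu_f$. Finally, the substitution $\al\mapsto1-\al$ gives $\partial e_\xi(y)^\ast=\partial e_{-\xi}(y)$, whence the last identity.
\end{proof}

\section{The equation of Deya and Schott}\label{sec:equation}

For a path $Z$ we write $\delta Z_{st}:=Z_t-Z_s$. For a function $H$ of two times we set $\|H\|_\beta:=\sup_{s<t}\|H_{st}\|/|t-s|^\beta$, and we abbreviate $\|\delta Z\|_\beta$ to $\|Z\|_\beta$. From now on, $\ga>\frac13$ is fixed, and $X$ is a path with $X_t\in E_t$ and $\|X\|_\ga<\infty$.

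\subsection{Product L\'evy area and controlled processes}
We begin with Definitions 4.4 and 4.8 of \cite{DS}.

\begin{definition}
A \emph{product L\'evy area} above $X$ is a family of linear maps $\bx_{st}:\ca_s^{\hot2}\to\ca_t$, $s\le t$, such that $\|\bx\|_{2\ga}<\infty$ in operator norm and, for $s\le u\le t$ and $\bu\in\ca_s^{\hot2}$,
\begin{equation}\label{chen}
\bx_{st}[\bu]-\bx_{su}[\bu]-\bx_{ut}[\bu]=(\bu\sharp\delta X_{su})\,\delta X_{ut}.
\end{equation}
We set $\bx^\ast_{st}[\bu]:=\bx_{st}[\bu^\ast]^\ast$.
\end{definition}

\begin{definition}
An element of $\cq_\ast(X)$ is a path $Y_t\in E_t$, together with a path $\by^X_t=(\by^X_t)^\ast\in\ca_t^{\hot2}$, such that
$$\cn[Y;\cq(X)]:=\|Y\|_\ga+\sup_t\|\by^X_t\|+\|\by^X\|_\ga+\|Y^\flat\|_{2\ga}<\infty,$$
where $Y^\flat_{st}:=\delta Y_{st}-\by^X_s\sharp\delta X_{st}$.
\end{definition}

\subsection{Solutions and main statement}
Fix $f=(f_1,\ldots,f_m)\in\mathbf F_3^m$, and let $g$ be either $(f_1^\ast,\ldots,f_m^\ast)$ or $(f_m^\ast,\ldots,f_1^\ast)$. For $y\in E_s$ and $t\ge s$, set $\si(y):=\sum_if_i(y)\otimes g_i(y)$ and
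\begin{equation}\label{germ}
\begin{split}
M_{st}(y):=\si(y)\sharp\delta X_{st}&+\sum_i\bx_{st}\big[\partial f_i(y)\cdot\si(y)\big]\,g_i(y)\\
&+\sum_if_i(y)\,\bx^\ast_{st}\big[\partial g_i(y)\cdot\si(y)\big].
\end{split}
\end{equation}

\begin{definition}\label{def:sol}
A \emph{solution} of (\ref{eq}) is an element $Y\in\cq_\ast(X)$ such that $Y_0=A$, $\by^X=\si(Y)$ and, uniformly in $s<t$,
\begin{equation}\label{sol}
\delta Y_{st}=M_{st}(Y_s)+O(|t-s|^{3\ga}).
\end{equation}
\end{definition}

This is the notion of \cite{DS} written out. There, a solution is a fixed point of the integration map on controlled processes. The derivative of the integral is the integrand, which gives $\by^X=\si(Y)$. The integral is then, by construction, an additive function of the interval $[s,t]$ which differs from $M_{st}(Y_s)$ by $O(|t-s|^{3\ga})$. As $3\ga>1$, there is at most one such function. So it equals $\delta Y$ if and only if (\ref{sol}) holds.

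\begin{remark}
Two conventions are implicit in the statement of \cite[Theorem 4.15]{DS}, and both are necessary. First, $A\in\ca_0$, since $Y$ is adapted. Second, $\by^X=\si(Y)$ is part of the equation. Without it, uniqueness fails: for $\ca=\C$, $\ga=\frac12$, $X=0$, $\bx_{st}[\bu]=(t-s)\bu$, $m=1$ and $f=g$ real, any real constant $\by^X$ is admissible, and it leads to $\dot Y=2(ff')(Y)\,\by^X$.
\end{remark}

We can now state the theorem, with an explicit polynomial that does not depend on $A$.

\begin{theorem}\label{thm:main}
Let $\bx$ be a product L\'evy area above $X$, let $f,g$ be as above and let $A\in E_0$. Then (\ref{eq}) has a unique solution $Y\in\cq_\ast(X)$ on $[0,T]$, and
\begin{equation}\label{poly}
\cn[Y;\cq(X)]\le C\,\big(1+\|X\|_\ga+\|\bx\|_{2\ga}\big)^3,
\end{equation}
where $C$ depends only on $f$, $\ga$ and $T$.
\end{theorem}

\section{A direct approach}\label{sec:proof}

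Fix a number $\ka\ge1+\|X\|_\ga+\|\bx\|_{2\ga}$ and put $\om_{st}:=\ka|t-s|^\ga$, so that $\|\delta X_{st}\|\le\om_{st}$ and $\|\bx_{st}\|\le\om_{st}^2$. We shall obtain the solution by composing the maps $\id+M_{st}$ along finer and finer grids.

\subsection{The one-step map}
Set
$$\tau(y):=\sum_i\big[\partial f_i(y)\cdot\si(y)\big]\otimes g_i(y)\quad,\quad\XX_{st}[\bu\otimes V]:=\bx_{st}[\bu]\,V+\big(\bx_{st}[\bu]\,V\big)^\ast.$$
The second formula defines a real-linear map $\XX_{st}:\ca_s^{\hot3}\to E_t$ of norm at most $2\om_{st}^2$. The next lemma contains all the algebra of the proof.

\begin{lemma}\label{lem:alg}
Let $s\le u\le t$ and $y\in E_s$. Then $\si(y)^\ast=\si(y)$, and
\begin{gather}
M_{st}(y)=\si(y)\sharp\delta X_{st}+\XX_{st}[\tau(y)]\ \in E_t,\label{germ2}\\
M_{st}(y)-M_{su}(y)-M_{ut}(y)=\big(d\si(y)[\si(y)\sharp\delta X_{su}]\big)\sharp\delta X_{ut}.\label{chen2}
\end{gather}
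\end{lemma}

\begin{proof}
For both choices of $g$, the pairs $(g_i^\ast,f_i^\ast)$ are a rearrangement of the pairs $(f_i,g_i)$. Hence $\si(y)^\ast=\si(y)$. For the same reason, the adjoint of the last sum in (\ref{germ}), namely $\sum_i\bx_{st}[\partial g_i^\ast(y)\cdot\si(y)]\,f_i^\ast(y)$, equals the first sum. This proves (\ref{germ2}).

Let $w:=\si(y)\sharp\delta X_{su}\in E_u$. By (\ref{chen}) and Lemma \ref{lem:calc}, the left-hand side of (\ref{chen2}) is $S+S^\ast$, where $S=\sum_idf_i(y)[w]\,\delta X_{ut}\,g_i(y)$. Rearranging once more, $S^\ast=\sum_if_i(y)\,\delta X_{ut}\,dg_i(y)[w]$. Thus $S+S^\ast=(d\si(y)[w])\sharp\delta X_{ut}$.
\end{proof}

\subsection{The main estimate}
For a map $F$ from $E_s$ to a Banach space, let
$$\bl{F}:=\sup_{y\in E_s}\|F(y)\|+\Lip(F),$$
where $\Lip(F)$ is the Lipschitz constant. We use two elementary rules. If $B$ is a bounded multilinear map, then, by changing one argument at a time,
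\begin{equation}\label{product}
\bl{B(F_1,\ldots,F_p)}\le\|B\|\,\bl{F_1}\cdots\bl{F_p}.
\end{equation}
If $s\le u$, $v:E_s\to E_u$ and $F$ is defined on $E_u$, then
\begin{equation}\label{compo}
\bl{F\circ(\id+v)}\le(1+\bl{v})\,\bl{F}.
\end{equation}
Apply Lemma \ref{lem:calc} in the algebra $\ca_u$. It provides $b\ge1$, depending only on $f$, such that on every $E_u$
$$\bl{\si},\ \bl{d\si},\ \bl{d^2\si},\ \bl{\tau},\ \bl{d\tau}\ \le\ b.$$
In particular, by (\ref{germ2}),
\begin{equation}\label{boundM}
\bl{M_{st}}\le b\,\om_{st}+2b\,\om_{st}^2.
\end{equation}
We fix the constants $\la:=(2/3)^{3\ga-1}<1$ and $K:=40b^3/(1-\la)$.

\smallskip

Let $G_k=\{0=t_0<\cdots<t_{2^k}=T\}$ be the uniform grid with step $h_k:=2^{-k}T$. For $s=t_p\le t=t_q$, define maps from $E_s$ to $E_t$ by
$$\Phi^k_{st}:=(\id+M_{t_{q-1}t_q})\circ\cdots\circ(\id+M_{t_pt_{p+1}})\quad,\quad R^k_{st}:=\Phi^k_{st}-\id-M_{st},$$
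with $\Phi^k_{ss}:=\id$. The compositions make sense by (\ref{germ2}).

\begin{proposition}\label{prop:main}
For every $k$ and all $s\le t$ in $G_k$ with $K\om_{st}\le1$,
\begin{equation}\label{key}
\bl{R^k_{st}}\le K\om_{st}^3.
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $k$. Note first that if $K\om_{st}\le1$ and (\ref{key}) holds for the pair $(s,t)$, then (\ref{germ2}) gives
\begin{equation}\label{conseq}
\bl{\Phi_{st}-\id-\si\sharp\delta X_{st}}\le3b\,\om_{st}^2\quad,\quad\bl{\Phi_{st}-\id}\le4b\,\om_{st}\le1.
\end{equation}

We argue by induction on the number of steps between $s$ and $t$. If there is at most one, then $R_{st}=0$. Otherwise, choose a grid point $u$ such that both $u-s$ and $t-u$ are at most $\frac23(t-s)$. Writing $\om:=\om_{st}$, we have $\om_{su}^3+\om_{ut}^3\le\la\om^3$. Consider the maps $v:=\Phi_{su}-\id$ and $w:=\si\sharp\delta X_{su}$ from $E_s$ to $E_u$. By the induction hypothesis and (\ref{conseq}),
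$$\bl{v-w}\le3b\,\om^2\quad,\quad\bl{v}\le4b\,\om\le1.$$
From $\Phi_{st}=\Phi_{ut}\circ(\id+v)$ and (\ref{chen2}), we get
\begin{equation}\label{recursion}
R_{st}=R_{su}+R_{ut}\circ(\id+v)+N,
\end{equation}
where $N:=M_{ut}\circ(\id+v)-M_{ut}-(d\si[w])\sharp\delta X_{ut}$. By (\ref{germ2}) and Taylor's formula in $E_u$,
\begin{align*}
N(y)={}&\Big(d\si(y)[v-w]+\int_0^1(1-r)\,d^2\si(y+rv)[v,v]\,dr\Big)\sharp\delta X_{ut}\\
&+\XX_{ut}\Big[\int_0^1d\tau(y+rv)[v]\,dr\Big],
\end{align*}
with $v=v(y)$ and $w=w(y)$. By (\ref{compo}), the maps $d^2\si\circ(\id+rv)$ and $d\tau\circ(\id+rv)$ have BL-norm at most $2b$. Therefore (\ref{product}) gives
$$\bl{N}\le\Big(b\cdot3b\om^2+\tfrac12\cdot2b\cdot(4b\om)^2\Big)\,\om+2\om^2\cdot2b\cdot4b\om\le35b^3\om^3.$$
We return to (\ref{recursion}) and use (\ref{compo}), the induction hypothesis and $K\om\le1$:
\begin{align*}
\bl{R_{st}}&\le K\om_{su}^3+(1+4b\om)K\om_{ut}^3+35b^3\om^3\\
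&\le(\la K+4b+35b^3)\,\om^3\le K\om^3.\qedhere
\end{align*}
\end{proof}

The condition $K\om_{st}\le1$ means that $t-s\le\ell:=(K\ka)^{-1/\ga}$. Let $k_0\ge0$ be the least integer with $h_{k_0}\le\ell$, and set $L:=2^{2^{k_0}}$.

\begin{corollary}\label{cor:stab}
Let $k\ge k_0$ and let $Z_t\in E_t$ for $t\in G_k$. Then
$$\max_{t\in G_k}\|Z_t-\Phi^k_{0t}(Z_0)\|\le L\sum_{j=0}^{2^k-1}\big\|\delta Z_{t_jt_{j+1}}-M_{t_jt_{j+1}}(Z_{t_j})\big\|.$$
\end{corollary}

\begin{proof}
By (\ref{conseq}), $\Lip(\Phi^k_{st})\le2$ when $t-s\le\ell$. Cutting $[s,t]$ at the points of $G_{k_0}$, we obtain $\Lip(\Phi^k_{st})\le L$ for all $s\le t$ in $G_k$. It remains to write
\[Z_t-\Phi^k_{0t}(Z_0)=\sum_{t_j<t}\Big\{\Phi^k_{t_{j+1}t}(Z_{t_{j+1}})-\Phi^k_{t_{j+1}t}\big(Z_{t_j}+M_{t_jt_{j+1}}(Z_{t_j})\big)\Big\}.\qedhere\]
\end{proof}

\subsection{Passing to the limit}
We call the points of $\bigcup_kG_k$ \emph{dyadic}.

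\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: Construction.} Let $p\ge k\ge k_0$, and apply Corollary \ref{cor:stab} to $Z_t:=\Phi^p_{0t}(A)$, $t\in G_k$. The terms of the sum are $\|R^p_{t_jt_{j+1}}(Z_{t_j})\|$, so (\ref{key}) yields
\begin{equation}\label{cauchy}
\max_{t\in G_k}\|\Phi^p_{0t}(A)-\Phi^k_{0t}(A)\|\le LKT\ka^3\,h_k^{3\ga-1}.
\end{equation}
Hence $Y_t:=\lim_k\Phi^k_{0t}(A)$ exists in $E_t$ for each dyadic $t$. By (\ref{key}) and (\ref{conseq}), for dyadic $s<t$ with $t-s<\ell$,
\begin{equation}\label{local}
\|\delta Y_{st}\|\le4b\,\om_{st}\le1\quad,\quad\|\delta Y_{st}-M_{st}(Y_s)\|\le K\om_{st}^3.
\end{equation}
By the first bound, $Y$ extends continuously to $[0,T]$. Approaching $t$ from the left shows that $Y_t\in E_t$.

The bounds (\ref{local}) remain true for non-dyadic times. To see this, let dyadic points $s'$ and $t'$, with $s'\le s<t'\le t$, tend to $s$ and $t$. Compare both $M_{s't'}$ and $M_{st}$ with $M_{s't}$ by means of (\ref{chen2}) and (\ref{boundM}). This gives $M_{s't'}(y)-M_{st}(y)=O(\om_{s's}+\om_{t't})$, uniformly in $y\in E_{s'}$. Since $M_{st}$ is continuous on $E_s$, it follows that $M_{s't'}(Y_{s'})\to M_{st}(Y_s)$, as required.

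\smallskip

\noindent
\textbf{Step 2: The polynomial bound.} Suppose that $t-s\ge\ell$, that is, $K\om_{st}\ge1$. We can cut $[s,t]$ into at most $2(t-s)/\ell=2(K\om_{st})^{1/\ga}\le2(K\om_{st})^3$ intervals shorter than $\ell$. So $\|\delta Y_{st}\|\le2(K\om_{st})^3$ by (\ref{local}), while $\|M_{st}(Y_s)\|\le(K\om_{st})^3$ by (\ref{boundM}). Together with (\ref{local}), this proves that
\begin{equation}\label{global}
\|\delta Y_{st}-M_{st}(Y_s)\|\le3K^3\om_{st}^3\qquad\text{for all }0\le s<t\le T.
\end{equation}
Set $\by^X_t:=\si(Y_t)$, a self-adjoint element of $\ca_t^{\hot2}$ of norm at most $b$. By (\ref{germ2}) and (\ref{global}),
$$\|Y^\flat_{st}\|\le2b\,\om_{st}^2+3K^3\om_{st}^3\quad,\quad\|\delta Y_{st}\|\le b\,\om_{st}+\|Y^\flat_{st}\|\quad,\quad\|\delta\by^X_{st}\|\le b\,\|\delta Y_{st}\|.$$
Thus $Y$ is a solution and $\cn[Y;\cq(X)]\le C\ka^3$. Taking $\ka=1+\|X\|_\ga+\|\bx\|_{2\ga}$ gives (\ref{poly}).

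\smallskip

\noindent
\textbf{Step 3: Uniqueness.} If $Z$ is any solution, then by (\ref{sol}) the sum in Corollary \ref{cor:stab} is $O(h_k^{3\ga-1})$. So $Z_t=\lim_k\Phi^k_{0t}(A)=Y_t$ for dyadic $t$, and $Z=Y$ by continuity.
\end{proof}

\begin{remark}
The proof gives a little more. Uniqueness holds among all paths $Z_t\in E_t$ with $Z_0=A$ and $\delta Z_{st}=M_{st}(Z_s)+o(t-s)$ uniformly. The map $A\mapsto Y_t$ is $L$-Lipschitz. By (\ref{cauchy}), the scheme converges with order $3\ga-1$.
\end{remark}

\section{Application: approximation results}\label{sec:approx}

Let $(D^n)$ be a sequence of partitions of $[0,T]$ with mesh tending to zero. Let $X^n$ be the linear interpolation of $X$ along $D^n$, and set
$$\bx^n_{st}[\bu]:=\int_s^t(\bu\sharp\delta X^n_{su})\,dX^n_u\quad,\quad\eta_n:=\|X^n-X\|_\ga+\|\bx^n-\bx\|_{2\ga}.$$
In the last norm, $\bx^n_{st}-\bx_{st}$ is regarded as an operator from $\ca_s^{\hot2}$ to $\ca$. Denote by $Y^n$ the solution of the ordinary differential equation $dY^n_t=\si(Y^n_t)\sharp dX^n_t$, $Y^n_0=A$, whose coefficient is Lipschitz. The next statement is \cite[Theorem 4.17]{DS}. The enlarged filtration in its proof is the device of \cite[Lemma 4.18]{DS}.

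\begin{theorem}\label{thm:approx}
In the setting of Theorem \ref{thm:main}, if $\eta_n\to0$, then $\|Y^n-Y\|_\ga\to0$.
\end{theorem}

\begin{proof}
We may assume that $\eta_n\le1$. Below, $C$ does not depend on $n$, $k$, $s$, $t$ or $\ep$.

\smallskip

\noindent
\textbf{Step 1: Uniform bounds.} Let $\bar s$ be the first point of $D^n$ in $[s,T]$, and set $\ca^n_s:=\ca_{\bar s}$. Then $X^n_s\in\ca^n_s$, the operator $\bx^n_{st}$ maps $(\ca^n_s)^{\hot2}$ into $\ca^n_t$, and $(X^n,\bx^n)$ satisfies (\ref{chen}). Take $\bu\in(\ca^n_s)^{\hot2}$ and $u:=\min(\bar s,t)$. As $X^n$ is affine on $[s,u]$,
$$\bx^n_{st}[\bu]=(\bu\sharp\delta X^n_{su})\big(\tfrac12\delta X^n_{su}+\delta X^n_{ut}\big)+\bx^n_{ut}[\bu].$$
If $u=t$, the last term vanishes. Otherwise $\bu\in\ca_u^{\hot2}$, and that term has norm at most $(\|\bx\|_{2\ga}+1)|t-s|^{2\ga}\|\bu\|$. So $\bx^n$ is a product L\'evy area above $X^n$ for the filtration $(\ca^n_s)$, with norm bounded in $n$. Section \ref{sec:proof} therefore applies to $(X,\bx)$ and to all the $(X^n,\bx^n)$ with the same constants $\ka$, $K$, $k_0$ and $L$.

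The solution that it provides for $(X^n,\bx^n)$ is $Y^n$. Indeed, $\|\bx^n_{st}\|=O(|t-s|^2)$ for fixed $n$, so summing (\ref{sol}) over finer and finer partitions yields the ordinary integral equation.

\smallskip

\noindent
\textbf{Step 2: Uniform convergence.} Let $M^n$ be the map (\ref{germ}) built from $(X^n,\bx^n)$. By (\ref{germ2}),
\begin{equation}\label{diffM}
\|M^n_{st}(y)-M_{st}(y)\|\le C\eta_n|t-s|^\ga\qquad\text{for }y\in E_s.
\end{equation}
Since $Y_t\in\ca_t\subset\ca^n_t$, Corollary \ref{cor:stab} for the driver $(X^n,\bx^n)$ applies both to $Z=Y$ and to $Z=Y^n$. By (\ref{global}) and (\ref{diffM}), each of the two sums is at most $C(h_k^{3\ga-1}+\eta_nh_k^{\ga-1})$. Both paths are $\ga$-H\"older uniformly in $n$, so for every $k\ge k_0$
$$\rho_n:=\sup_{t\in[0,T]}\|Y^n_t-Y_t\|\le C\big(h_k^\ga+h_k^{3\ga-1}+\eta_nh_k^{\ga-1}\big).$$
Letting $n\to\infty$ and then $k\to\infty$ shows that $\rho_n\to0$.

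\smallskip

\noindent
\textbf{Step 3: H\"older convergence.} Use (\ref{global}) for both paths, then (\ref{diffM}), and (\ref{boundM}) for $M^n$:
$$\|\delta(Y^n-Y)_{st}\|\le C(\eta_n+\rho_n)|t-s|^\ga+C|t-s|^{3\ga}.$$
We apply this when $t-s\le\ep$, and the bound $2\rho_n$ otherwise, to obtain
$$\|Y^n-Y\|_\ga\le C(\eta_n+\rho_n+\ep^{2\ga})+2\rho_n\ep^{-\ga}.$$
It remains to let $n\to\infty$ and then $\ep\to0$.
\end{proof}

\begin{remark}
Constructing a product L\'evy area above a given process is a separate question, which we do not revisit. For the free Brownian motion and $\ga\in(\frac13,\frac12)$, the hypothesis $\eta_n\to0$ holds with the Stratonovich area \cite[Proposition 5.5]{DS}. For the $q$-Brownian motion, see \cite{DS2,CHP}.
\end{remark}

\end{document}
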